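\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ini}{in}
\newcommand{\tg}{\tilde\Gamma_0}

\title{Complete sets of key polynomials by Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Herrera Govantes, Mahboub, Olalla Acosta and Spivakovsky on complete sets of key polynomials, including the bounds on the order type and the formula for limit key polynomials. The proof rests on one inequality for Euclidean division and is the same in all characteristics.
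\end{abstract}

\section{Introduction}

Fix a field $K$ with a valuation $\nu_K$ of rank one, and an extension $\nu$ of $\nu_K$ to the rational function field $K(x)$. For discrete $\nu_K$, Mac Lane \cite{ML} showed how to recover $\nu$ from a sequence of {\bf key polynomials} and their values. Vaqui\'e \cite{V} removed the discreteness assumption by introducing {\bf limit key polynomials}. Herrera Govantes, Mahboub, Olalla Acosta and Spivakovsky \cite{HMOS} proved the following refinement.

\smallskip
(1) There is a complete set of key polynomials for $\nu$, in which every successor is a homogeneous lifting of a minimal polynomial.

(2) Its order type is at most $\omega\times\omega$. In residue characteristic zero the bound is $\omega+1$, and it is $\omega$ if moreover $\nu$ has rank one.

(3) A limit key polynomial following a sequence with bounded values can be taken to be a $p$-polynomial in a member of that sequence, with coefficients of prescribed values.

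\smallskip
We prove all three statements (Theorem \ref{main}), including (3) in mixed characteristic. No result on key polynomials or pseudo-convergent sequences is assumed. The estimates for derivatives and the finer study of unbounded sequences in \cite[\S\S7--8]{HMOS} are not needed, and we do not reprove them.

\medskip
\noindent{\bf Notation.} Let $\Gamma_0\subset\Gamma$ be the value groups of $\nu_K$ and $\nu$. We regard $\tg=\Gamma_0\otimes\mathbb Q$ as a subgroup both of $\Gamma\otimes\mathbb Q$ and of $\mathbb R$. Let $p$ be the residue characteristic if it is positive, and $p=1$ otherwise. We write $G_\nu$ for the graded algebra of $\nu$, and $\ini f\in G_\nu$ for the initial form of $f\ne0$. Inverting the non-zero homogeneous elements of a graded subalgebra $G$ gives its {\bf saturation} $G^*$. Let $V_m$ be the space of polynomials of degree less than $m$, and $G_m\subset G_\nu$ the additive span of their initial forms.

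If $Q$ is monic of degree $m\ge1$, each $f\in K[x]$ has a unique {\bf $Q$-expansion} $f=\sum a_jQ^j$ with $a_j\in V_m$. Put
\[
r_Q(f)=a_0,\qquad \nu_Q(f)=\min_j\nu(a_jQ^j),\qquad
\ini_Qf=\sum_{\nu(a_jQ^j)=\nu_Q(f)}(\ini a_j)T^j\in G_\nu[T].
\]
The {\bf truncation} $\nu_Q$ satisfies the ultrametric inequality and agrees with $\nu$ on $V_m$. Also $\nu_Q\le\nu$, and for $f\ne0$
\begin{equation}\label{cancel}
\nu_Q(f)<\nu(f)\iff(\ini_Qf)(\ini Q)=0.
\end{equation}
In that case the minimum defining $\nu_Q(f)$ is attained at least twice.

\medskip
The definitions are recalled in \S\ref{defs}, and \S\ref{division} contains two lemmas on division. They imply that, for key polynomials $Q,Q'$ of the same degree with $\nu(Q)<\nu(Q')$,
\begin{equation}\label{idea}
\nu_{Q'}(f-r_{Q'}(f))\ge\nu_Q(f)+\nu(Q')-\nu(Q)\qquad\text{for all }f\in K[x].
\end{equation}
As $Q'$ runs through a sequence with bounded values, the gain $\nu(Q')-\nu(Q)$ stays away from zero, while the distance from $\nu(Q')$ to the supremum tends to zero. So one may replace coefficients by their remainders and compute as in degree one. This yields (3) in \S\ref{limits}. Statements (1) and (2) follow in \S\ref{construction} by ordinary induction on the degree. The only purpose of \S\ref{homog} is to make the liftings homogeneous; a reader who does not want this normalization can omit it.

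\medskip
Several later papers reprove parts of the theorem. Our argument relates to them as follows.
\begin{enumerate}
\item Other existence theorems, without the homogeneity condition, are in Novacoski--Spivakovsky \cite{NS1} and Nart \cite{N2}; see \cite{DMS} for a comparison of definitions. Working one degree at a time is common to these papers and \cite{V}. Lemma \ref{div} is the classical argument of Mac Lane and Vaqui\'e (cf.\ \cite[Theorem 1.15]{V} and \cite[Proposition 2.3]{N1}). Conditions like that of Definition \ref{adapted} are used by Leloup \cite{L}.
\item Statement (3) was reproved, for $\nu$ of rank one, by de Moraes--Novacoski \cite{MN} and then by Novacoski--Spivakovsky \cite{NS2}; see \cite{NN} for higher rank. The proof in \cite{NS2} is the shortest we know and the closest to ours. We share with it the Taylor expansion in a late key polynomial, the resulting coefficients, and Kaplansky's argument with binomial coefficients \cite{Ka}. The use of B\'ezout's identity to normalize the leading coefficient is in \cite{MN}.
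\item The proof in \cite{NS2} depends on the theory of abstract key polynomials and their level function $\epsilon$, which is defined by derivatives in $x$. It also needs a comparison of coefficients in different expansions and a theorem relating stable and fixed polynomials, and it refers to \cite{MN} for the leading coefficient. Our simplification is that (\ref{idea}) does all of this work.
\end{enumerate}

\section{Blocks and sets of key polynomials}\label{defs}

Consider a well ordered family $\mathbf Q=\{Q_i\}_{i\in\Lambda}$ of monic polynomials of non-decreasing degrees, with $Q_0=x$. The members of a given degree form a {\bf block}. Let $1=m_0<m_1<\cdots$ be the degrees of the blocks. We require each block to have order type at most $\omega$ and strictly increasing values.

\begin{definition}
A {\bf standard monomial} is a finite product $c\prod_kR_k^{\gamma_k}$ with $c\in K\setminus\{0\}$ and $\gamma_k\ge0$, subject to two conditions. First, $R_k$ is the last member of the $k$-th block if that block is finite, and any member but the first if it is infinite. Second, $\gamma_km_k<m_{k+1}$ whenever there is a next block.

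A polynomial $z\ne0$ is {\bf homogeneous} if it is a sum of standard monomials, with distinct multi-exponents in the $Q_i$, all of value $\nu(z)$.
\end{definition}

\begin{definition}\label{key}
The family $\mathbf Q$ is a {\bf set of key polynomials} if the following hold.
\begin{enumerate}
\item[(a)] Every member, except possibly the last, has value in $\tg$.
\item[(b)] The successor of $Q_i$, if there is one, has the form $Q_i^\alpha+\sum_{j<\alpha}c_jQ_i^j$. Each non-zero $c_j$ is homogeneous of value $(\alpha-j)\nu(Q_i)$, with monomials of degree less than $\deg Q_i$. The minimal polynomial of $\ini Q_i$ over $G_{\nu_K}[\ini Q_h:h<i]^*$ is $T^\alpha+\sum(\ini c_j)T^j$.
\item[(c)] If $F$ is the first member after an infinite block $(P_t)_{t\ge0}$, then $\nu_{P_t}(F)<\nu(F)$ for all $t$, and $F$ has least degree with this property. If the $\nu(P_t)$ are unbounded in $\tg$, then $F$ is the last member of $\mathbf Q$. If they are bounded, then $\deg F=d\deg P_0$ for an integer $d$, and $\nu_{P_t}(F)=d\,\nu(P_t)=\nu(r_{P_t}(F))$ for all $t$.
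\item[(d)] The values of an infinite block are cofinal among the values of all monic polynomials of its degree.
\end{enumerate}
The set is {\bf complete} if every non-zero $f\in K[x]$ is a sum of standard monomials of value at least $\nu(f)$.
\end{definition}

These are the conditions of \cite[\S3]{HMOS}, written in terms of blocks. The integer $\alpha_i$ used there is $\lceil\deg Q_i/\deg Q_h\rceil$, where $Q_h$ is the predecessor of $Q_i$ or, for a limit index, any member of the preceding block. We shall not need the normalization $\nu(x)>0$.

\section{Truncations and Euclidean division}\label{division}

\begin{definition}\label{adapted}
A monic polynomial $Q$ of degree $m\ge1$ is {\bf adapted} if $\nu(ab-r_Q(ab))>\nu(ab)$ for all non-zero $a,b\in V_m$.
\end{definition}

For example, $x$ is adapted.

\begin{lemma}\label{val}
Let $Q$ be adapted of degree $m$.
\begin{enumerate}
\item[(1)] The truncation $\nu_Q$ is a valuation, and $\ini_Q$ is multiplicative.
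\item[(2)] For each non-zero $a\in V_m$ there is $b\in V_m$ with $r_Q(ab)=1$. Moreover, $G_m$ is a subalgebra of $G_\nu$, and $G_m^*=G_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For non-zero $a,b\in V_m$, the $Q$-expansion of $ab$ is $r+qQ$, with $\ini r=\ini a\,\ini b$ and $\nu(qQ)>\nu(ab)$. In particular $G_m$ is a ring. Multiply out the expansions of two non-zero polynomials $f,g$ by this rule. All terms have value at least $\nu_Q(f)+\nu_Q(g)$. Those of exactly this value contribute $\ini_Qf\cdot\ini_Qg$, which is non-zero because $G_\nu[T]$ is a domain. This proves (1).

The remainder $r$ above is never zero, so $Q$ is irreducible. B\'ezout's identity gives $b$, and then $\ini a\,\ini b=1$.
\end{proof}

Let $\mathcal M$ be a non-empty totally ordered set of valuations $\mu\le\nu$ on $K[x]$ extending $\nu_K$. Call $f$ {\bf stable} if $\mu(f)=\nu(f)$ for some $\mu\in\mathcal M$, and hence for all larger ones. Otherwise call $f$ {\bf unstable}.

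\begin{lemma}\label{div}
Let $F$ be a monic unstable polynomial of least degree. Then $F$ is adapted. If $f=\sum a_jF^j$ is an $F$-expansion and $\mu\in\mathcal M$ agrees with $\nu$ on all the $a_j$, then $\mu(f)=\min_j\mu(a_jF^j)$.
\end{lemma}

\begin{proof}
Write $f=a_0+qF$, and suppose that $\mu(f)>\min\{\mu(a_0),\mu(qF)\}$. Then $\nu(a_0)=\mu(a_0)=\mu(qF)$ is smaller than both $\nu(f)$ and $\nu(qF)$, which is absurd. Hence $\mu(f)=\min\{\mu(a_0),\mu(qF)\}$, and the formula follows by induction on $\deg f$.

Now let $a,b\in V_{\deg F}$ be non-zero, and let $ab=r+qF$ be the $F$-expansion. We may assume $q\ne0$. Choose $\mu$ agreeing with $\nu$ on $a,b,q,r$. Then $\nu(ab)=\mu(ab)\le\mu(qF)<\nu(qF)$.
\end{proof}

\begin{corollary}\label{same}
Let $Q$ be adapted, and let $Q'$ be monic of the same degree with $\nu(Q')>\nu(Q)$. Then $Q'$ is adapted, and every $Q'$-expansion $f=\sum a_jQ'^j$ satisfies $\nu_Q(f)=\min_j\{\nu(a_j)+j\nu(Q)\}$. In particular $\nu_Q\le\nu_{Q'}$.
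\end{corollary}

\begin{proof}
Since $\nu(Q'-Q)=\nu(Q)$, we have $\nu_Q(Q')=\nu(Q)<\nu(Q')$. Apply Lemma \ref{div} with $\mathcal M=\{\nu_Q\}$ and $F=Q'$.
\end{proof}

\section{Infinite sequences and limit key polynomials}\label{limits}

In this section $P_0,P_1,\dots$ are adapted polynomials of the same degree $m$, with strictly increasing values $\beta_t$. We assume that $\nu(V_m\setminus\{0\})\subset\tg$, so that $\beta_t=\nu(P_{t+1}-P_t)\in\tg$. Write $\nu_t=\nu_{P_t}$ and $r_t=r_{P_t}$. Stability refers to the real valuations $\nu_0\le\nu_1\le\cdots$.

Let $s\le t$, and let $f=\sum a_jP_t^j\neq0$ be a $P_t$-expansion. By Corollary \ref{same},
\begin{equation}\label{formula}
\nu_s(f)=\min_j\{\nu(a_j)+j\beta_s\}.
\end{equation}
Comparing this term by term with the definition of $\nu_t$ gives
\begin{align}
\nu_t(f-r_tf)&\ge\nu_s(f)+\beta_t-\beta_s,\label{gain}\\
\nu_t(f)&\le\nu_s(f)+(\beta_t-\beta_s)\deg f.\label{loss}
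\end{align}

\begin{lemma}\label{easy}
\begin{enumerate}
\item[(1)] If $f$ is stable, then $\nu(r_tf)=\nu(f)$ for large $t$.
\item[(2)] If $f$ is unstable, then $\nu_t(f)=\nu_t(f-r_tf)$ for all $t$. If in addition the $\beta_t$ are unbounded, then $\nu(f)>\tg$.
\item[(3)] If $f$ is unstable and $\nu_t(f-g)>\sup_s\nu_s(f)$ for some $t$, then $g$ is unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use (\ref{gain}) with $\nu_s(f)=\nu(f)$ and $t>s$.

(2) The minimum defining $\nu_t(f)$ is attained twice, hence at some $j\ge1$. Now (\ref{gain}) gives $\nu(f)>\nu_t(f)\ge\nu_0(f)+\beta_t-\beta_0$.

(3) For $s\ge t$ we have $\nu_s(g)=\nu_s(f)<\min\{\nu(f),\nu(f-g)\}\le\nu(g)$.
\end{proof}

\begin{proposition}\label{limit}
Assume that $\bar\beta=\sup\beta_t$ is finite, and let $F$ be a monic unstable polynomial of least degree.
\begin{enumerate}
\item[(1)] We have $\deg F=dm$, where $d$ is a power of $p$, and $\nu_s(F)=d\beta_s=\nu(r_sF)$ for all $s$.
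\item[(2)] For large $t$ there is a monic unstable polynomial of degree $dm$ with $P_t$-expansion
\[
\tilde F=c_0+\sum_{j\in J}c_jP_t^j,
\]
where $J$ consists of powers of $p$, and $\nu(c_j)=(d-j)\bar\beta$ for $j\in J$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{loss}), $\lambda=\sup_t\nu_t(F)$ is finite. Since $\beta_N-\beta_0\ge\beta_1-\beta_0>0$ for $N\ge1$, we can fix $N$ such that
\begin{equation}\label{late}
\nu_N(F)+\kappa>\lambda,\qquad\text{where }\kappa=\beta_N-\beta_0.
\end{equation}
Put $Q=P_N$, and let $F=\sum_{k\le d}a_kQ^k$ be the $Q$-expansion, with $a_d\ne0$. Elements of $V_m$ are stable, so $d\ge1$.

\smallskip
\noindent{\it Step 1: the leading coefficient.} Take $b\in V_m$ with $r_N(ba_d)=1$, and put $H=\sum r_N(ba_k)Q^k$. Since $\nu_0(ba_k)=\nu(ba_k)$, inequality (\ref{gain}) gives
\[
\nu_N(bF-H)\ge\nu(b)+\nu_N(F)+\kappa>\nu(b)+\lambda=\sup_t\nu_t(bF).
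\]
As $bF$ is unstable, so is $H$, by Lemma \ref{easy}(3). But $\deg H=dm\le\deg F$. Hence $\deg F=dm$ and $a_d=1$.

\smallskip
\noindent{\it Step 2: Taylor's formula.} For a $Q$-expansion $g=\sum g_kQ^k$, put $D_jg=\sum_k\binom kjg_kQ^{k-j}$. Then $D_kD_j=\binom{j+k}jD_{j+k}$ and $\nu_N(D_jg)\ge\nu_N(g)-j\beta_N$. We claim that for $t>N$
\begin{equation}\label{taylor}
\nu_t\Big(g-\sum_{j\ge0}r_t(D_jg)P_t^j\Big)\ge\nu_N(g)+\kappa.
\end{equation}
Indeed, $w=Q-P_t$ lies in $V_m$ and has value $\beta_N$. The binomial theorem gives $g=\sum b_jP_t^j$, where $b_j=\sum_k\binom kjg_kw^{k-j}$ is congruent to $D_jg$ modulo $P_t$. The valuation $\nu_0$ agrees with $\nu$ on $w$ and the $g_k$, so $\nu_0(b_j)\ge\nu_N(g)-j\beta_N$. Applying (\ref{gain}) to each $b_j$, with $s=0$, proves the claim.

\smallskip
\noindent{\it Step 3: discarding terms.} For $1\le j\le d$ the polynomial $D_jF$ has smaller degree than $F$, so it is stable. Put $v_j=\nu(D_jF)\in\mathbb R\cup\{\infty\}$; thus $v_d=0$. Take $t>N$ so large that $\nu_t(D_jF)=\nu(r_t(D_jF))=v_j$ for all these $j$. Put
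\[
c_j=r_t(D_jF)\quad(0\le j\le d),\qquad F_t=\sum_{j=0}^dc_jP_t^j.
\]
By (\ref{late}) and (\ref{taylor}), $\nu_t(F-F_t)>\lambda$. So $F_t$ is unstable, and Lemma \ref{easy}(2) gives
\begin{equation}\label{min}
\nu_t(F)=\nu_t(F_t)=\min_{1\le j\le d}\{v_j+j\beta_t\}.
\end{equation}
Letting $t\to\infty$, we get $\lambda=\min_{1\le j\le d}\{v_j+j\bar\beta\}$. Let $J$ be the set of indices attaining this minimum, and put $\tilde F=c_0+\sum_{j\in J}c_jP_t^j$. For large $t$ the omitted terms have value greater than $\lambda$. Then $\nu_t(F-\tilde F)>\lambda$, so $\tilde F$ is unstable. The minimality of $\deg F$ forces $d\in J$. Therefore $\tilde F$ is monic of degree $dm$ and $\lambda=d\bar\beta$. It follows that $v_j\ge(d-j)\bar\beta$, with equality exactly for $j\in J$.

\smallskip
\noindent{\it Step 4: the exponents.} Suppose that $l\in J$ is not a power of $p$. Let $j$ be the largest power of $p$ dividing $l$ (so $j=1$ if $p=1$), and let $k=l-j\ge1$. In the residue field $\binom lj$ equals the integer $l/j$, which is non-zero there. So $\binom lj$ has value $0$.

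Apply (\ref{taylor}) to $g=D_jF$. Both $\nu_t(g)=v_j$ and $\nu_N(g)+\kappa$ are at least $\lambda-j\bar\beta$, the latter by (\ref{late}). Hence every term of the $P_t$-expansion $\sum_ir_t(D_ig)P_t^i$ has value at least $\lambda-j\bar\beta$. The term with $i=k$ is $\binom ljc_lP_t^k$. Thus
\[
\lambda\le v_l+k\beta_t+j\bar\beta<v_l+l\bar\beta=\lambda,
\]
a contradiction. This proves (2) and shows that $d$ is a power of $p$.

\smallskip
Finally, fix $s$ and take $t>s$ large. By (\ref{min}), $\nu_t(F)=d\beta_t$. So for $j<d$ the coefficient of $P_t^j$ in $F$ has value at least $(d-j)\beta_t$, and (\ref{formula}) gives $\nu_s(F-P_t^d)>d\beta_s$. Hence $\nu_s(F)=d\beta_s$ and $\ini_{P_s}F=(T+\ini(P_t-P_s))^d$. The constant term is non-zero, so $\nu(r_sF)=d\beta_s$.
\end{proof}

\section{Construction of a complete set}\label{construction}

We construct the blocks one after another. At the start of a stage we have the blocks of degree less than $m$, all with values in $\tg$, and an adapted polynomial $Q$ of degree $m$, which opens the next block. We also know the following.
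\begin{enumerate}
\item[$(E_m)$] Every non-zero $f\in V_m$ is a sum of standard monomials of degree at most $\deg f$ and value at least $\nu(f)$.
\end{enumerate}
One of these monomials must have value exactly $\nu(f)$, so $\nu(V_m\setminus\{0\})\subset\tg$. At the first stage, $Q=x$ and $m=1$.

If $\nu(Q)\notin\tg$, the non-zero terms of any $Q$-expansion have distinct values. Then $\nu_Q=\nu$, and we stop with the block $\{Q\}$. Otherwise we use the following lemma. It is proved in \S\ref{homog} from the blocks already constructed.

\begin{lemma}\label{H}
If $\nu(Q)\in\tg$, every non-zero element of $V_m$ is a finite sum of homogeneous elements with pairwise distinct values, whose monomials lie in $V_m$.
\end{lemma}

\subsection{Filling a block}

Let $\Sigma$ be the set of values of monic polynomials of degree $m$. If $R,S$ are two such polynomials and $\nu(R)<\nu(S)$, then $\nu(R)=\nu(S-R)\in\tg\subset\mathbb R$. So $\Sigma$ has a maximum or a cofinal increasing sequence.

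Suppose that $R$ is the latest member of the block, and let $S$ be as above. By Lemma \ref{H}, $S-R=z_1+\dots+z_s$, with the $z_k$ homogeneous of strictly increasing values. Put
\[
R_k=R+z_1+\dots+z_k=S-z_{k+1}-\dots-z_s.
\]
As long as $\nu(R_k)<\nu(S)$, we have $\nu(R_k)=\nu(z_{k+1})$. So the values of $R_0,R_1,\dots$ increase strictly until one of them is at least $\nu(S)$. Append $R_1,R_2,\dots$ to the block, up to that one.

Start from $Q$, and repeat this with $\nu(S)$ equal to the maximum of $\Sigma$, or running through a cofinal sequence, skipping the values already reached. We obtain a block of order type at most $\omega$ whose values are cofinal in $\Sigma$. This gives (d). By Corollary \ref{same}, its members are adapted and their truncations increase.

For each member $Q_i$ of the block we have
\begin{equation}\label{alg}
G_{\nu_K}[\ini Q_h:h<i]=G_m=G_m^*.
\end{equation}
Indeed, $(E_m)$ shows that the left side contains $G_m$. Conversely, for $h<i$ either $Q_h\in V_m$, or $Q_h-Q_i\in V_m$ and $\ini Q_h=\ini(Q_h-Q_i)$; now use Lemma \ref{val}(2). As $\ini R_{k-1}+\ini z_k=0$, each step inside the block satisfies (b) with $\alpha=1$.

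\subsection{Opening the next block}

Stability now refers to the truncations at the members of this block. If all polynomials are stable, we stop. As before, this happens if the block has a last member with value outside $\tg$, so (a) holds. Otherwise we choose a monic unstable polynomial $F$ of least degree, as follows.

\smallskip
\noindent{\bf Case 1: the block has a last member $R$.} By (\ref{cancel}), $\ini R$ is algebraic over $G_m$. Take a relation of least degree $\alpha$. Passing to a homogeneous component and using $G_m=G_m^*$, we may assume that it is homogeneous and monic. Each non-zero coefficient is $\ini a$ for some $a\in V_m$. Lift it to the summand of least value in the decomposition of $a$ given by Lemma \ref{H}. This yields $F=R^\alpha+\sum_{j<\alpha}c_jR^j$, which satisfies (b) by (\ref{alg}). By (\ref{cancel}), $F$ is unstable and all polynomials of degree less than $\alpha m$ are stable.

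\smallskip
\noindent{\bf Case 2: the block is infinite.} If its values are bounded, take for $F$ the polynomial $\tilde F$ of Proposition \ref{limit}(2). Part (1) of the Proposition, applied to it, gives (c). If the values are unbounded, take any monic unstable $F$ of least degree. Then $\nu(F)>\tg$ by Lemma \ref{easy}(2). So the construction will stop at $F$, and (c) holds again.

\smallskip
In both cases $F$ is adapted, by Lemma \ref{div}. Its degree $n$ exceeds $m$. Indeed, if $f$ is monic of degree $m$, some member $R$ of the block has $\nu(R)\ge\nu(f)$, and the expansion $f=R+(f-R)$ shows that $\nu_R(f)=\nu(f)$.

To check $(E_n)$, let $f\in V_n$ be non-zero. It is stable, so $\nu_R(f)=\nu(f)$, where $R$ is the last member of the block or, in Case 2, a late member. Applying $(E_m)$ to the coefficients of the $R$-expansion of $f$ gives the required sum. The next stage can now begin with $F$.

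\begin{theorem}\label{main}
The family $\mathbf Q$ so constructed has the following properties.
\begin{enumerate}
\item[(1)] It is a complete set of key polynomials. In particular, $G_\nu=G_{\nu_K}[\ini\mathbf Q]^*$.
\item[(2)] Its order type is at most $\omega\times\omega$. If $p=1$, it is at most $\omega+1$. If $p=1$ and $\nu$ has rank one, it is at most $\omega$.
\item[(3)] Let $F$ be the first member after an infinite block $(P_t)$ whose values have a finite supremum $\bar\beta$. Then $p>1$, and for some $t$ and some $e\ge1$ the $P_t$-expansion of $F$ is
\[
F=P_t^{p^e}+\sum_{k=0}^{e-1}c_{p^k}P_t^{p^k}+c_0.
\]
Here $\nu(c_j)=(p^e-j)\bar\beta$ whenever $j>0$ and $c_j\ne0$. Moreover $\nu(F)\ge p^e\bar\beta$, in the sense that $\nu(F)>p^e\nu(P_s)$ for all $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (a)--(d) were checked above. If the construction never stops, the degrees tend to infinity, and the statements $(E_m)$ give completeness. If it stops, every polynomial is stable for the last block, and the proof of $(E_n)$ applies to all of $K[x]$. This proves (1).

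Part (3) is Proposition \ref{limit}, where $d>1$ because the degree increases from one block to the next.

There are at most $\omega$ blocks, each of order type at most $\omega$, which gives the first bound in (2). Let $p=1$. By (3), if anything follows the first infinite block, then that block has unbounded values. It is then followed by a single polynomial $F$, and $\nu(F)>\tg$. This is impossible if $\nu$ has rank one.
\end{proof}

\section{Homogeneous decompositions}\label{homog}

It remains to prove Lemma \ref{H}. A decomposition of this kind is used without proof in \cite[\S5.1]{HMOS}. It needs an argument because, after an infinite block, standard monomials of equal value can have a sum of larger value.

All standard monomials in this section have degree less than $m$. Since $\nu(Q)\in\tg$, the earlier blocks have bounded values, and each of their degrees divides the next. Choosing one allowed member of each block therefore gives a basis of $V_m$ made of monic standard monomials, one of each degree. For any $\varepsilon>0$, the choice can be made so that
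\begin{equation}\label{basis}
\text{each term of any $g\in V_m$ in this basis has value at least $\nu(g)-\varepsilon$.}
\end{equation}
To see this, expand $g$ successively in the chosen members, from the highest degree down. The polynomials expanded at each step are stable for the block concerned. So nothing is lost at a finite block. By (\ref{loss}), at most $m(\bar\beta-\beta_t)$ is lost at an infinite block with chosen member $P_t$, and this is small for large $t$.

If all earlier blocks are finite, (\ref{basis}) holds with $\varepsilon=0$, and grouping terms by value proves the Lemma. Assume from now on that some earlier block is infinite.

By Lemma \ref{val}(2), $A=\nu(V_m\setminus\{0\})/\Gamma_0$ is a group. Write $[g]\in A$ for the {\bf class} of $\nu(g)$. Elements of distinct classes are linearly independent, so $A$ is finite. An infinite bounded block has infinitely many values in one class, so $\Gamma_0$ is dense in $\mathbb R$. For $C\subset A$, a {\bf $C$-sum} is a sum of standard monomials with classes in $C$. Call $g\ne0$ {\bf pure} if it is a sum of standard monomials of class $[g]$ and value at least $\nu(g)$.

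\medskip
\noindent{\it Step 1: pure elements.} Let $g$ be pure. Collect like monomials and group them by value: $g=z_1+\dots+z_s$, where the monomials of $z_k$ have value $\gamma_k$ and $\gamma_1<\dots<\gamma_s$. Then $\nu(z_1)=\gamma_1=\nu(g)$. For each $k$ with $\nu(z_k)>\gamma_k$, choose $u_k\in K$ of value $\gamma_k-\gamma_1$ and replace $z_k$ by $z_k+u_kz_1$. To compensate, replace $z_1$ by $(1-\sum u_k)z_1$. The summands are now homogeneous, of values $\gamma_1,\dots,\gamma_s$ and of class $[g]$.

It therefore suffices to write any non-zero $f\in V_m$ as a sum of pure elements of distinct classes.

\medskip
\noindent{\it Step 2: translating classes.} Call a standard monomial {\bf rigid} if it involves only finite blocks. The initial forms of rigid monomials span $G_m$. This follows by induction over the blocks, since the members of an infinite block of degree $m_k$ have initial forms in the ring $G_{m_k}$, so that $G_{m_{k+1}}=G_{m_k}$.

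In particular, every class contains a rigid monomial. Also, for monic rigid $\rho,\rho'$ there is a sum $z$ of rigid monomials of value $\nu(\rho\rho')$ with $\ini z=\ini r_Q(\rho\rho')$. As $Q$ is adapted, $\nu_Q(\rho\rho'-z)>\nu(\rho\rho')$. There are finitely many such pairs, and $\nu_Q$ is real valued. So there is a positive $\eta\in\Gamma_0$ with $\nu(\rho\rho'-z)\ge\nu(\rho\rho')+\eta$ for all of them.

Any standard monomial is $M=\rho'\varphi$, with $\rho'$ monic rigid and $\varphi$ involving only infinite blocks, and $z\varphi$ is a sum of standard monomials. Hence:
\begin{enumerate}
\item[$(*)$] For $\rho$ rigid and $M$ standard, $\rho M$ differs from a sum of standard monomials of value $\nu(\rho M)$ by a polynomial of value at least $\nu(\rho M)+\eta$.
\end{enumerate}

\noindent{\it Step 3: separating classes.} Suppose that $f$ is not a sum of pure elements of distinct classes. Consider the decompositions
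\[
f=\sum_{c\in C}f_c+f',\qquad f_c\text{ pure of class }c,\quad\nu(f')>\nu(f_c)\text{ for all }c\in C,
\]
where $C\subset A$ may be empty. Fix one with $C$ maximal. Then $f'\ne0$. Also $[f']\in C$, since otherwise the monomials of value $\nu(f')$ supplied by $(E_m)$ would form a further pure summand. Put $\gamma=\max_c\nu(f_c)$.

Let $h$ be a $C$-sum whose monomials have values greater than $\gamma$. Distributing them among the $f_c$ gives another decomposition with the same $C$ and with remainder $f'-h$. Hence
\begin{equation}\label{closed}
f'-h\ne0\quad\text{and}\quad[f'-h]\in C.
\end{equation}

Fix a basis satisfying (\ref{basis}) with $\varepsilon<\min\{\eta,\nu(f')-\gamma\}$. Let $\Delta=\{a\in A:C+a=C\}$. This is a subgroup, and $C$ is a union of its cosets. We claim that if $g\ne0$ is a linear combination of basis elements with classes in one coset $a+\Delta$, then $[g]\in a+\Delta$.

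Let $c\in C$. By density there is a rigid monomial $\rho$ of class $c-a$ with $\gamma+\varepsilon<\nu(\rho g)<\nu(f')$. Apply $(*)$ to the terms of $g$. We get a $(c+\Delta)$-sum $h$ whose monomials have values at least $\nu(\rho g)-\varepsilon>\gamma$. Since $\varepsilon<\eta$, it satisfies $\nu(\rho g-h)>\nu(\rho g)$. Thus $\nu(f'-h)=\nu(\rho g)$, and (\ref{closed}) gives $[g]+c-a\in C$. This holds for every $c$ in the finite set $C$, so $[g]-a\in\Delta$, as claimed.

Finally, expand $f'$ in the basis, and let $h$ be the sum of the terms with class in $C$. By (\ref{basis}), these terms have values greater than $\gamma$. Group the remaining terms by cosets of $\Delta$. By the claim, the resulting sums have distinct classes, all outside $C$. So $f'-h$ is zero or has class outside $C$, contradicting (\ref{closed}). This proves Lemma \ref{H}.\qed

\begin{thebibliography}{99}

\bibitem{DMS} J. Decaup, W. Mahboub and M. Spivakovsky, \emph{Abstract key polynomials and comparison theorems with the key polynomials of Mac Lane--Vaqui\'e}, Illinois J. Math. 62 (2018), 253--270.

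\bibitem{HMOS} F. J. Herrera Govantes, W. Mahboub, M. A. Olalla Acosta and M. Spivakovsky, \emph{Key polynomials for simple extensions of valued fields}, arXiv:1406.0657.

\bibitem{Ka} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

\bibitem{L} G. Leloup, \emph{Key polynomials, separate and immediate valuations, and simple extensions of valued fields}, arXiv:1809.07092.

\bibitem{ML} S. Mac Lane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem{MN} M. de Moraes and J. Novacoski, \emph{Limit key polynomials as $p$-polynomials}, J. Algebra 579 (2021), 152--173.

\bibitem{N1} E. Nart, \emph{Key polynomials over valued fields}, Publ. Mat. 64 (2020), 195--232.

\bibitem{N2} E. Nart, \emph{MacLane--Vaqui\'e chains of valuations on a polynomial ring}, arXiv:1911.01714.

\bibitem{NN} E. Nart and J. Novacoski, \emph{Minimal limit key polynomials}, arXiv:2311.13558.

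\bibitem{NS1} J. Novacoski and M. Spivakovsky, \emph{Key polynomials and pseudo-convergent sequences}, arXiv:1611.05679.

\bibitem{NS2} J. Novacoski and M. Spivakovsky, \emph{On stable and fixed polynomials}, arXiv:2203.00576.

\bibitem{V} M. Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc. 359 (2007), 3439--3481.

\end{thebibliography}

\end{document}
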